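# Infinite cyclic covers of 4-manifolds and the groups of fibred knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillman showed, under two conjectural assumptions, that a 2-knot group is the group of a fibred 2-knot if and only if its commutator subgroup is finitely generated. We remove the second assumption and replace the first by a necessary and sufficient condition. The main step shows that the exotic virtually free Poincaré 3-complexes are never infinite cyclic covers of closed orientable 4-manifolds. We also characterize the groups of fibred $n$-knots for every $n\ge3$, with no conjectural assumption.

## 1. Introduction

An $n$-knot is a locally flat $S^n\subset S^{n+2}$. Manifolds are topological unless stated otherwise, and $PD_3$-groups are not assumed finitely presentable. A *weight element* of a group is an element that normally generates it. An automorphism $\theta$ of $\nu$ is *meridianal* if the elements $x^{-1}\theta(x)$ normally generate $\nu$. We write $Q_8$ for the quaternion group, $T_k^*=Q_8\rtimes\mathbb Z/3^k$ for the generalized binary tetrahedral groups, and $I^*=SL_2(\mathbb F_5)$.

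### Previous results

Hillman [H1, Theorem 3] showed that a 2-knot group $\pi$ is the group of a fibred 2-knot if and only if $\pi'$ is finitely generated, under two assumptions, which we quote from the arXiv version:

- **(A1)** All $PD_3$-groups are 3-manifold groups.
- **(A2)** If the fundamental group of an indecomposable $PD_3$-complex is virtually free and maps onto $T_1^*$, then it is finite.

The conclusion was known unconditionally when $\pi'$ is free [H1, Lemma 1] or finite ([Yo], [H2, Chapter 15]).

In general a finitely generated $\pi'$ is the group of a $PD_3$-space [HK]. By the work of Turaev and Crisp [Tu, Cr], its indecomposable free factors are $PD_3$-groups or are virtually free. Call a virtually free group *exotic* if it is infinite, freely indecomposable and not $\mathbb Z$. The role of (A2) is to exclude exotic factors.

Exotic groups do occur for $PD_3$-complexes. If $G$ is finite of even order and has cohomological period dividing 4, then $G*_{\mathbb Z/2}S_3$ is the group of an orientable $PD_3$-complex [H3, §6]. For $G=T_1^*$ this group retracts onto $T_1^*$, so (A2) is false as stated. The absence of exotic factors still appears as a hypothesis in Hillman's recent work on 2-knots [H5, condition (2′)]. His survey [H4, §4] asks whether exotic complexes arise as infinite cyclic covers of closed 4-manifolds.

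For $n\ge3$, Kervaire [Ke] characterized the groups of $n$-knots. Hillman [H1, §3] records that no corresponding characterization is known for fibred knots. He shows that a 2-knot group with $\pi'$ finitely presentable and $Wh(\pi)=0$ is the group of a fibred $n$-knot for $n\ge4$. He expects the same for all knot groups with $\pi'$ finitely presentable, and suggests that $n=3$ may be different.

### New results

**Theorem A.** *Let $M$ be a closed connected orientable 4-manifold with $\chi(M)=0$. Let $\pi_1(M)\to\mathbb Z$ be an epimorphism with finitely generated kernel $\nu$. Then*
$$\nu\cong G_1*\dots*G_r*F,$$
*where $F$ is free, and each $G_i$ is either an orientable $PD_3$-group or a finite group with cohomological period dividing 4 and at most one involution.*

Thus exotic factors never occur. This answers the question in [H4] for orientable 4-manifolds, and makes condition (2′) of [H5] automatic.

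**Theorem B.** *For a 2-knot group $\pi$ the following are equivalent.*

1. *$\pi$ is the group of a fibred 2-knot.*
2. *$\pi\cong\pi_1(N)\rtimes_\theta\mathbb Z$, where $N$ is a closed oriented 3-manifold and $\theta$ is a meridianal automorphism fixing the image of $[N]$ in $H_3(\pi_1N)$.*
3. *$\pi'$ is finitely generated and is quasi-isometric to the group of a compact 3-manifold.*
4. *$\pi'$ is finitely generated, and each free factor of $\pi'$ that is a $PD_3$-group is the group of a closed aspherical 3-manifold.*

*When these hold, every weight element of $\pi$ is the meridian of a fibred 2-knot with group $\pi$.*

In particular, **Hillman's theorem holds under (A1) alone**. It holds with no assumption when $\pi'$ is virtually free. We do not prove (A1). Theorem B shows that the instances of (A1) in condition (4) are necessary, and are the only obstruction.

**Theorem C.** *Let $n\ge3$. A group $\pi$ is the group of a fibred $n$-knot if and only if $H_1(\pi)\cong\mathbb Z$, $H_2(\pi)=0$, $\pi$ has a weight element, and $\pi'$ is finitely presentable. The knot can be taken smooth in the standard sphere, with any prescribed weight element as meridian.*

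This proves Hillman's expectation for $n\ge4$ and shows that $n=3$ is no different. Section 6 gives further consequences.

Theorem A does not follow from Poincaré duality alone. Let $X$ be an orientable $PD_3$-complex with the perfect group $I^**_{\mathbb Z/2}S_3$. Then $X\times S^1$ is a $PD_4$-complex with $\chi=0$, and its group satisfies Kervaire's conditions. By Theorems A and C, this is the group of a fibred 3-knot but of no 2-knot. We use the manifold structure through transversality, which lets us carry Lee's semicharacteristic obstruction from a hypersurface to the infinite cyclic cover.

### Setting for §§2–3

Let $M$ and $\nu$ be as in Theorem A, and let $X$ be the infinite cyclic cover. By the theorem of Hillman and Kochloukova ([HK], [H2, Theorem 4.5]), $X$ is a $PD_3$-space. That is, $C_*(\widetilde X)$ is chain homotopy equivalent to a finite complex of finitely generated projective $\mathbb Z\nu$-modules, and cap product with a class $[X]$ gives 3-dimensional Poincaré duality for all local coefficients. In particular $\nu$ is $FP_2$.

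The Wang sequence embeds $H_4(M)$ in the part of $H_3(X;\mathbb Z)$ fixed by the deck group. Hence $X$ is an orientable $PD_3$-space, and the deck group fixes $[X]$. Finite covers of $X$ are also orientable $PD_3$-spaces.

## 2. A semicharacteristic obstruction

Fix an odd prime $p$, and put
$$D=\langle g,\tau\mid g^p=\tau^2=1,\ \tau g\tau=g^{-1}\rangle,\qquad C=\langle g\rangle .$$
Let $\mathbb F$ be the algebraic closure of $\mathbb F_2$. In this section coefficients are in $\mathbb F$ unless indicated.

For an $\mathbb FC$-module $L$ and $\lambda\in\mathbb F$ with $\lambda^p=1$, let $L_\lambda$ be the $\lambda$-eigenspace of $g$. This is an exact functor of $L$. If $L$ is a finite-dimensional $\mathbb FD$-module, then $\tau$ exchanges $L_\lambda$ and $L_{\lambda^{-1}}$. Hence
$$\dim L_\lambda=\dim (L^*)_\lambda. \tag{2.1}$$

For a $D$-space $Y$ with finite-dimensional homology, define
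$$\chi_\lambda(Y)=\sum_i(-1)^i\dim H_i(Y)_\lambda,\qquad s_\lambda(Y)=\dim H_0(Y)_\lambda+\dim H_1(Y)_\lambda \pmod 2 .$$
By (2.1), cohomology gives the same numbers. Call $Y$ *balanced* if $s_\lambda(Y)$ is independent of $\lambda$.

**Lemma 2.1.** *Suppose $D$ acts freely on a manifold $V$, possibly noncompact or with boundary, and $H_*(V;\mathbb Z)$ is finitely generated. Then $\chi_\lambda(V)$ is independent of $\lambda$.*

*Proof.* The chain complex of $V$ is equivalent to a bounded complex of free $\mathbb ZC$-modules. Its homology is finitely generated and $\mathbb ZC$ is noetherian, so it is equivalent to a bounded complex of finitely generated projectives. For such a projective $P$, Swan's theorem [Sw] says that $\mathbb Q\otimes P$ is free over $\mathbb QC$. So the characteristic polynomial of $g$ on $P$, and hence on $\mathbb F\otimes P$, is a power of $x^p-1$. ∎

The next lemma is a case of Lee's theorem [Le], which extends Milnor's theorem on free actions on spheres [M1]. We include a proof.

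**Lemma 2.2.** *A closed oriented 3-manifold $Y$ with a free orientation-preserving $D$-action is balanced.*

*Proof.* We first show that $\partial V$ is balanced whenever $D$ acts freely and smoothly on a compact 4-manifold $V$.

On $H_2(V)$ consider the symmetric form $b(x,y)=x\cdot\tau y$. Represent a class $x\in H_2(V;\mathbb F_2)$ by a map $f$ of a closed surface whose projection to $V/\tau$ is a generic immersion. Then $b(x,x)$ counts the ordered pairs $(u,v)$ with $f(u)=\tau f(v)$. The involution $(u,v)\mapsto(v,u)$ acts freely on these pairs, so $b(x,x)=0$. Thus $b$ is alternating over $\mathbb F_2$, and hence over $\mathbb F$.

The form $b$ induces a nondegenerate form on $I=\operatorname{im}(H_2(V)\to H_2(V,\partial V))$. Since $b(gx,y)=b(x,gy)$, distinct eigenspaces are orthogonal. Therefore every $I_\lambda$ has even dimension.

Take $\lambda$-eigenspaces in the exact sequence
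$$0\to I\to H_2(V,\partial V)\to H_1(\partial V)\to H_1(V)\to\dots\to H_0(V,\partial V)\to0 .$$
Duality and (2.1) give $\dim H_i(V,\partial V)_\lambda=\dim H_{4-i}(V)_\lambda$. Adding dimensions gives $s_\lambda(\partial V)\equiv\chi_\lambda(V)$. So $\partial V$ is balanced, by Lemma 2.1.

Now smooth $Y/D$, and let $Y'=D\times_{\langle\tau\rangle}Y$. The $D$-cover $Y'\to Y/\tau$ is the pullback of $Y\to Y/D$ along the degree $p$ map $Y/\tau\to Y/D$. Since $\Omega_3^{SO}(BD)\cong H_3(D;\mathbb Z)$, the disjoint union of $-Y'$ and $p$ copies of $Y$ bounds a compact smooth free $D$-manifold. This union is therefore balanced. The space $Y'$ is balanced because $C$ freely permutes the $p$ copies of $Y$ that form it. As $p$ is odd, $Y$ is balanced. ∎

**Proposition 2.3.** *Let $\nu_0\le\nu$ have finite index, and let $\rho:\nu_0\to D$ be an epimorphism. Then the cover $U$ of $X$ with group $\ker\rho$ is balanced.*

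*Proof.* **Cutting $U$.** By topological transversality [FQ, Chapter 9], represent $\pi_1(M)\to\mathbb Z$ by a map $M\to\mathbb R/\mathbb Z$ transverse to $0$. Lift it to $X$ and pull it back to a proper $D$-invariant map $f:U\to\mathbb R$. For integers $a$ put
$$Y_a=f^{-1}(a),\qquad U_{\ge a}=f^{-1}[a,\infty),\qquad U_{\le a}=f^{-1}(-\infty,a].$$
Write $Y=Y_0$, $U_+=U_{\ge0}$ and $U_-=U_{\le0}$. The closed 3-manifold $Y$ is balanced, by Lemma 2.2. By Mayer–Vietoris, $U_\pm$ have finitely generated integral homology.

The finitely generated group $\nu$ has only finitely many subgroups of each finite index. So $\ker\rho$ is normalized by an element of $\pi_1(M)$ with image $m>0$ in $\mathbb Z$. This element gives a deck transformation $u$ of $U$ with $f\circ u=f+m$.

The class $[Y]\in H_3(U)$ is the image of the fundamental class of $U/\langle u\rangle$ under the injective Wang map, so it is nonzero. Since $U$ is a $PD_3$-space, the pairing
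$$(\alpha,\beta)\mapsto\langle\alpha\cup\beta,[Y]\rangle \tag{2.2}$$
is nondegenerate on $A=H^*(U)$. In particular $A$ injects into $H^*(Y)$ and into $H^*(U_\pm)$.

**The cohomology of the two halves.** We use an argument from [M2]. The space $H_*(U,U_{\ge0})$ is finite-dimensional, and $\varinjlim_{a\to\infty} H_*(U,U_{\ge-a})=0$. So $H_*(U,U_{\ge0})\to H_*(U,U_{\ge-a})$ is zero for all large multiples $a$ of $m$. Translating by $u^{a/m}$ and dualizing shows that
$$H^*(U,U_{\ge0})\to H^*(U,U_{\ge a})$$
is zero. Hence the restriction to $U_{\ge a}$ of any class on $U_+$ extends over $U$. The same argument applies to $U_-$. For a large multiple $a$ of $m$, define $\mathbb FD$-modules
$$K_+=\ker\big(H^*(U_+)\to H^*(U_{\ge a})\big),\qquad K_-=\ker\big(H^*(U_-)\to H^*(U_{\le-a})\big).$$
We have shown that $H^*(U_\pm)=A+K_\pm$.

The cycles $Y$ and $Y_{\pm a}$ are homologous in $U_\pm$. Hence $K_\pm$ is orthogonal to all of $H^*(U_\pm)$ under (2.2). As $A$ is nondegenerate, $H^*(U_\pm)=A\oplus K_\pm$.

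Since $A$ injects, the Mayer–Vietoris sequence breaks into short exact sequences. Restriction therefore gives
$$H^*(Y)=A\oplus K_+\oplus K_- .$$
Here $K_+$ and $K_-$ are isotropic and orthogonal to $A$. Poincaré duality for $Y$ then makes $K_-^i$ dual to $K_+^{3-i}$.

**Counting.** By (2.1), modulo 2 we have
$$s_\lambda(Y)-s_\lambda(U)\equiv\sum_{i=0}^1\big(\dim (K_+^i)_\lambda+\dim (K_-^i)_\lambda\big)=\sum_{i=0}^3\dim (K_+^i)_\lambda\equiv\chi_\lambda(U_+)-\chi_\lambda(U).$$
The right side is independent of $\lambda$, by Lemma 2.1. Since $Y$ is balanced, so is $U$. ∎

## 3. Proof of Theorem A

Since $\nu$ is $FP_2$, Dunwoody's accessibility theorem [DD, VI.6.3] gives a cocompact action of $\nu$ on a tree $T$, without inversions. Its edge stabilizers are finite, and its vertex stabilizers are finitely generated with at most one end. If $\nu$ is finite we take $T$ to be a point.

Let $E$ be the set of edges, oriented invariantly. Let $V_f$ be the set of vertices with finite stabilizer; these have finite valence. For a finite subgroup $A\ne1$ put
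$$S_A=\bigcup_{1\ne a\in A}T^a .$$
This is a subtree, since every fixed tree $T^a$ contains $T^A\neq\emptyset$.

For $PD_3$-complexes the next lemma is due to Crisp [Cr] and Hillman [H3]. We give a short proof that does not use finite presentability.

**Lemma 3.1.**

1. *For each finite subgroup $A\ne1$, the tree $S_A$ is finite and its vertices lie in $V_f$. Hence $N_\nu(A)$ is finite.*
2. *Every finite subgroup of $\nu$ has cohomological period dividing 4.*
3. *$\nu$ is virtually torsion-free.*

*Proof.* If $\nu$ is finite, it acts freely and homologically trivially on $\widetilde X\simeq S^3$, and the claims are standard.

Suppose $\nu$ is infinite. By duality, the reduced homology of $\widetilde X$ is concentrated in $\Pi=H_2(\widetilde X)\cong H^1(\nu;\mathbb Z\nu)$. A bounded projective complex has zero Tate hypercohomology. So for every finite $A\le\nu$,
$$\widehat H^{i+3}(A;\Pi)\cong\widehat H^i(A;\mathbb Z). \tag{3.1}$$
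The Mayer–Vietoris sequence of the action on $T$, with coefficients $\mathbb Z\nu$, gives
$$0\to\mathbb Z[V_f]\xrightarrow{\ \delta\ }\mathbb Z[E]\to\Pi\to0, \tag{3.2}$$
where $\delta$ is the coboundary on finitely supported cochains.

(1) Let $L\le\nu$ have prime order $q$. For any $L$-set $S$ we have $\widehat H^{-1}(L;\mathbb Z[S])=0$ and $\widehat H^0(L;\mathbb Z[S])=\mathbb F_q[S^L]$. By (3.2) and (3.1), the kernel of the coboundary
$$\mathbb F_q[V_f^L]\to\mathbb F_q[E^L]$$
is $\widehat H^{-1}(L;\Pi)\cong\mathbb Z/q$. A nonzero element of this kernel is a nonzero constant function on the vertices of $T^L$, with finite support contained in $V_f$. So $T^L$ is finite and its vertices lie in $V_f$.

The tree $S_A$ is a finite union of such trees $T^L$. The group $N_\nu(A)$ preserves $S_A$, so it is finite.

(2) Let $K$ be the cochain complex $\mathbb Z[V_f]\to\mathbb Z[E]$, in degrees 0 and 1. Restriction $K\to C^*(S_A;\mathbb Z)$ is onto, and its kernel consists of free $\mathbb ZA$-modules. As $S_A$ is contractible,
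$$\widehat H^4(A;\mathbb Z)\cong\widehat H^4(A;K)\cong\widehat H^3(A;\Pi)\cong\mathbb Z/|A| .$$
Hence $A$ has period dividing 4 [Br, VI.9.1].

(3) By (1), the infinite vertex groups are torsion-free, so their incident edge groups are trivial. Killing these vertex groups maps $\nu$ onto the group of a finite graph of finite groups. This map is injective on finite subgroups, and its target is virtually free. The preimage of a free subgroup of finite index is torsion-free. ∎

For a closed 3-manifold, Hillman [H3, end of §5] excludes exotic groups by mapping a finite-index subgroup onto a dihedral group and applying Milnor's theorem. Proposition 2.3 lets us use a version of that idea for $X$.

**Proposition 3.2.** *The group $\nu$ has no dihedral subgroup of order $2p$, for any odd prime $p$.*

*Proof.* Suppose $D\le\nu$. Choose a torsion-free normal subgroup $\nu_1$ of finite index, and put $\nu_0=\nu_1\rtimes D$. Every finite subgroup of $\nu_0$ projects injectively to $D$. In particular, the composite $w:\nu_0\to D\to\langle\tau\rangle$ is nontrivial on every involution.

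Consider the trees $T^L$, where $L\le\nu_0$ has order $p$. They are pairwise disjoint, because their vertices have finite stabilizers and $D$ has only one subgroup of order $p$. Collapse each of them to a point. This gives a cocompact $\nu_0$-tree $T'$ whose edge stabilizers have order at most 2. Let $v_0$ be the image of $T^C$. Its stabilizer is finite by Lemma 3.1(1) and contains $D$, so it equals $D$.

We define a new homomorphism $\rho:\nu_0\to D$ using the quotient graph of groups. On the vertex group at $v_0$ use the identity. On every other vertex group use $w$. For each edge, the two resulting maps from its group to $D$ are injective. They are conjugate, since all involutions of $D$ are conjugate. Send the edge letter to a conjugating element.

This defines a homomorphism on the Bass–Serre path group, which has one letter for every edge. Let $\rho$ be its restriction to $\nu_0$, the subgroup of loops at $v_0$. Then $\rho$ maps the stabilizer of $v_0$ isomorphically onto $D$. The stabilizer of any edge, or of any vertex outside the orbit of $v_0$, has image of order at most 2.

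Let $H=\ker\rho$ and $\Gamma=H\backslash T'$. The group $D$ acts on the finite graph $\Gamma$. The subgroup $C$ fixes the image $*$ of $v_0$, and acts freely on all other vertices and on all edges. The group $H$ meets all edge stabilizers, and the stabilizer of $v_0$, trivially. The action of $H$ on $T'$ thus gives an exact sequence of finite-dimensional $\mathbb FD$-modules
$$0\to\bigoplus_{v\in V\Gamma}H_1(H_v;\mathbb F)\to H_1(H;\mathbb F)\to\mathbb F[E\Gamma]\to\mathbb F[V\Gamma]\to H_0(H;\mathbb F)\to0,$$
where $H_v$ is the vertex group at $v$.

The first term is free over $\mathbb FC$: the summand at $*$ is zero, and $C$ permutes the others freely. The module $\mathbb F[E\Gamma]$ is also free over $\mathbb FC$. The module $\mathbb F[V\Gamma]$ is the sum of a free $\mathbb FC$-module and one trivial module $\mathbb F$.

So the cover $U$ with group $H$ satisfies $s_1(U)\ne s_\lambda(U)$ for $\lambda\ne1$. This contradicts Proposition 2.3. ∎

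### The free product decomposition

Two distinct involutions in a finite group generate a dihedral group. That group contains either $(\mathbb Z/2)^2$ or a dihedral group of order $2p$ with $p$ an odd prime. By Lemma 3.1(2) and Proposition 3.2, every finite subgroup of $\nu$ therefore has at most one involution, which is then central. Finite subgroups of odd order are cyclic, since they have period dividing 4 (see Milnor's list in §4).

Finite subgroups have bounded order, so each lies in a maximal one. We claim that a subgroup $L$ of prime order lies in only one maximal finite subgroup $A$. Put $N=N_\nu(L)$, which is finite.

- Suppose $|N|$ is odd. An involution of $A$ would lie in $N$, so $A$ has odd order. Then $A$ is cyclic, and $A=N$.
- Suppose $N$ has an involution $z$. If $|A|$ is even, its involution lies in $N$ and so equals $z$. If $|A|$ is odd, then $A\le N$. In both cases $A\le C_\nu(z)$. This centralizer is finite, so $A=C_\nu(z)$.

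This proves the claim. Hence distinct maximal finite subgroups intersect trivially.

It follows that the trees $S_A$, for $A\ne1$ maximal finite, are pairwise disjoint. Indeed, a vertex of $S_A\cap S_B$ has finite stabilizer, and a maximal finite subgroup containing this stabilizer meets both $A$ and $B$ nontrivially.

Collapse each of these trees to a point. The resulting cocompact $\nu$-tree has trivial edge stabilizers and finite or one-ended vertex stabilizers. Thus
$$\nu=G_1*\dots*G_r*F, \tag{3.3}$$
where $F$ is free and each $G_i$ is nontrivial and finite or one-ended. The finite factors are as stated in Theorem A.

### The one-ended factors

This last step follows the ideas of [Tu, Cr]. Write $L\sim L'$ if two modules become isomorphic after adding projective modules, not necessarily finitely generated.

For an $FP_2$ group $G$, let $I_G$ be the augmentation ideal. Choose an exact sequence $P_2\to P_1\to P_0\to\mathbb Z\to0$ with the $P_i$ finitely generated projective. Put $J_G=\operatorname{coker}(P_1^*\to P_2^*)$, regarded as a left module by inversion in $G$. This is the transpose of $I_G$, and is well defined up to $\sim$.

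Chain homotopy equivalent bounded projective complexes have $\sim$-equivalent cokernels in each degree. So duality for $X$ gives $J_\nu\sim I_\nu$.

Each $G_i$ is a retract of $\nu$, hence is $FP_2$. The module $I_\nu$ is the sum of the modules $\operatorname{Ind}_{G_i}^\nu I_{G_i}$ and a free module. Transposition commutes with finite sums and with induction, so
$$\bigoplus_i\operatorname{Ind}_{G_i}^\nu J_{G_i}\sim\bigoplus_i\operatorname{Ind}_{G_i}^\nu I_{G_i}.$$
In particular each $J_{G_i}$ is free as an abelian group.

Restrict to a one-ended factor $G=G_j$. We have $G\cap xG_ix^{-1}=1$ unless $i=j$ and $x\in G$. By Mackey's formula, all the other double cosets contribute free modules. Hence $J_G\sim I_G$, and
$$H^{q+1}(G;-)\cong\operatorname{Ext}^q_{\mathbb ZG}(J_G,-)\qquad(q\ge1).$$

Since $G$ has one end, $0\to P_0^*\to P_1^*\to P_2^*\to J_G\to0$ is exact. So $\operatorname{cd}G\le3$, and the cohomology of $G$ commutes with direct limits. Hence $G$ is of type $FP$ [Br, VIII.4, VIII.6]. The same resolution gives $H^2(G;\mathbb ZG)=0$ and $H^3(G;\mathbb ZG)=\mathbb Z$ with trivial action. So $G$ is an orientable $PD_3$-group. This proves Theorem A. ∎

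We record one more consequence of duality. Let $c:X\to K(\nu,1)$ be the classifying map, and write
$$\mu=c_*[X]=\sum_i\mu_i\in H_3(\nu)=\bigoplus_i H_3(G_i).$$

**Lemma 3.3.** *An automorphism of $G_i$ that fixes $\mu_i$ acts trivially on $H_3(G_i)$.*

*Proof.* For any coefficients, $c^*$ is injective on $H^2$ and $c_*$ is bijective on $H_1$. So cap product with $\mu$ is injective on $H^2(\nu;-)$.

Let $j:G_i\to\nu$ be the inclusion, and let $q:\nu\to G_i$ be the retraction killing the other factors. For a $G_i$-module $L$ and $\alpha\in H^2(G_i;L)$, naturality gives $q^*\alpha\cap\mu=j_*(\alpha\cap\mu_i)$. Hence cap product with $\mu_i$ is injective on $H^2(G_i;L)$.

If $G_i$ is a $PD_3$-group, this shows that $\mu_i\ne0$ in $H_3(G_i)\cong\mathbb Z$. If $G_i$ is finite, choose $L$ with $H^2(G_i;L)\cong\mathbb Z/|G_i|$, by dimension shifting. Then $\mu_i$ has order $|G_i|$, so it generates $H_3(G_i)\cong\mathbb Z/|G_i|$. The lemma follows in both cases. ∎

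## 4. Proof of Theorem B

The next lemma is essentially the classification of 2-knot groups with finite commutator subgroup ([H2, Chapter 15], [Yo]). We need it under purely homological hypotheses, so we give the proof.

**Lemma 4.1.** *Let $G$ be a finite group with period dividing 4 and at most one involution. Let $\psi\in\operatorname{Aut}G$ act trivially on $H_3(G)$, with $\psi_*-1$ invertible on $H_1(G)$. Then*
$$G\cong P\times\mathbb Z/m,\qquad P\in\{1,Q_8,T_k^*,I^*\},\quad (m,2|P|)=1 .$$
*Moreover, the outer class of $\psi$ is induced by an orientation-preserving isometry of a spherical 3-manifold with group $G$.*

*Proof.* By Milnor's list [M1], $G$ is the product of a cyclic group and a group of coprime order of one of the following types:

- (a) $1$, $T_k^*$ or $I^*$;
- (b) $\mathbb Z/a\rtimes\mathbb Z/2^e$, with $a\ge3$ odd, $e\ge2$, and the generator acting by inversion;
- (c) a generalized binary octahedral group, with abelianization $\mathbb Z/2$;
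- (d) $\mathbb Z/a\rtimes Q_{2^e}$, with $a$ odd and $e\ge3$, where $Q_{2^e}$ acts on each nontrivial Sylow subgroup of $\mathbb Z/a$ with image $\{\pm1\}$.

The hypothesis on $H_1$ implies that $G$ has no characteristic subgroup of index 2. This excludes a cyclic factor of even order and types (b) and (c), where there is a unique subgroup of index 2. In type (d) it forces $a=1$, since otherwise the centralizer of a Sylow subgroup of $\mathbb Z/a$ is characteristic of index 2. It also forces $e=3$, since otherwise there is a unique cyclic subgroup of index 2. So $G$ has the stated form, and $\psi$ preserves both factors.

On the retract $\mathbb Z/m$, the map $\psi$ is multiplication by some $s$. The action on $H_3$ gives $s^2=1$. Since $s-1$ is a unit, $s=-1$. When $P=T_k^*$, the same argument shows that $\psi$ inverts the split quotient $\mathbb Z/3^k$.

When $P=I^*$, the restriction $\psi|_P$ is inner. Indeed, the only nontrivial outer class is conjugation by $\operatorname{diag}(2,1)\in GL_2(\mathbb F_5)$. It squares the elements of a Sylow 5-subgroup, so it acts by $4\neq1$ on the 5-part of $H_3(I^*)=\mathbb Z/120$.

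Regard $Q_8\subset T_1^*\subset O^*$ and $I^*$ as groups of unit quaternions, where $O^*$ is the binary octahedral group. Let $(a,z)\in S^3\times S^3$ act on $S^3$ by $x\mapsto axz^{-1}$. Let $C_d\subset S^1$ be the group of $d$-th roots of unity.

Embed $\mathbb Z/m$ as $1\times C_m$. Embed $P$ as $P\times1$, except that for $k\ge2$ we embed $T_k^*$ as
$$\{(a,z)\in T_1^*\times C_{3^k}:\ \varepsilon(a)=z^{3^{k-1}}\},$$
where $\varepsilon:T_1^*\to C_3$ is onto. For $(a,z)\ne1$ in $G$, the orders of $a$ and $z$ differ, so $G$ acts freely.

The quaternion $\mathbf j$ inverts $S^1$ by conjugation. It suffices to find $u\in S^3$ such that $(u,\mathbf j)$ normalizes $G$ and induces the outer class of $\psi$. For $P=1$ or $I^*$, take $u=1$. Otherwise choose $u\in O^*$ inducing $\psi|_{Q_8}$, using $O^*/\{\pm1\}=\operatorname{Aut}Q_8$. This settles $P=Q_8$.

If $P=T_k^*$, then $\psi$ inverts $\mathbb Z/3^k$, so $u$ maps to a transposition in $\operatorname{Out}Q_8=S_3$. Thus conjugation by $u$ inverts $\varepsilon$, and $(u,\mathbf j)$ normalizes $G$. It agrees with $\psi$ on $Q_8$ and on $T_k^*/Q_8$. These data determine an automorphism of $T_k^*$: one that is trivial on both sends a generator $x$ of $\mathbb Z/3^k$ to $xz$ with $z$ central in $Q_8$, and then $z=1$ because $x$ has odd order. ∎

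We shall use the following standard construction twice.

**Construction 4.2.** Let $\pi=\nu\rtimes_\theta\langle t\rangle$, with $t$ a weight element. Let $N$ be a closed oriented smooth $(n+1)$-manifold with group $\nu$, where $n\ge2$. Let $h$ be an orientation-preserving diffeomorphism of $N$ inducing the outer class of $\theta$.

After an isotopy, $h$ is the identity on a ball $B$ about the basepoint and induces $\theta$ itself. The mapping torus $M(h)$ then has group $\pi$, and the core of $B\times S^1$ represents $t$. The manifold
$$\Sigma=\big(M(h)\setminus(\operatorname{int}B\times S^1)\big)\cup\big(S^n\times D^2\big)$$
is simply connected. The sphere $S^n\times0\subset\Sigma$ is fibred, with group $\pi$ and meridian $t$.

*Proof of Theorem B.* For (1)⇒(2), take the closed fibre and the monodromy. For (2)⇒(3), note that $\pi'\cong\pi_1(N)$.

**(3)⇒(4).** By Haïssinsky and Lecuire [HL, Theorem 1.2], a finitely generated group quasi-isometric to a compact 3-manifold group has a finite-index subgroup that is a compact 3-manifold group. Hence a $PD_3$ factor $G$ of $\pi'$ has a finite-index subgroup $G_0$ that is the group of an orientable 3-manifold.

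The group $G_0$ is finitely generated, torsion-free and one-ended, and has cohomological dimension 3. By the compact core and sphere theorems, it is the group of a closed aspherical 3-manifold. By geometrization, a $PD_3$-group with such a finite-index subgroup is itself the group of a closed aspherical 3-manifold; see [H4, §5].

**(4)⇒(1).** Surgery on a 2-knot with group $\pi$ gives a closed orientable 4-manifold with group $\pi$ and $\chi=0$. So §3 applies to $\nu=\pi'$, and we have the decomposition (3.3).

Let $t$ be any weight element, and let $\theta$ be conjugation by $t$ on $\nu$. Then $\theta_*\mu=\mu$, since the deck group fixes $[X]$. Also $\theta_*-1$ is onto on the finitely generated group $H_1(\nu)$, since $H_1(\pi)=\mathbb Z$. Hence it is invertible.

Fix a basis $x_1,\dots,x_s$ of $F$. Let $\mathcal P$ be the group of automorphisms of $\nu$ that fix $F$ pointwise and permute the subgroups $G_i$. Let $\mathcal W$ be generated by the following automorphisms:

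- conjugating one $G_i$ by an element of another $G_l$ or by some $x_l$;
- multiplying one $x_i$, on either side, by an element of some $G_l$ or by $x_l$ with $l\ne i$;
- inverting one $x_i$.

By the theorem of Fouxe-Rabinovitch (see [Gi]), $\mathcal P$ and $\mathcal W$ generate $\operatorname{Aut}\nu$. Since $\mathcal P$ normalizes $\mathcal W$, we can write $\theta=\omega\eta$ with $\omega\in\mathcal W$ and $\eta\in\mathcal P$. The map $\omega$ restricts to a conjugation on each $G_i$. So $\theta$ and $\eta$ agree on $\bigoplus_iH_q(G_i)$ for $q>0$.

Choose one factor $G_i$ from each $\eta$-orbit. Let $\ell$ be the length of the orbit, and put $\psi=\eta^\ell|_{G_i}$. Then $\psi$ fixes $\mu_i$, so it acts trivially on $H_3(G_i)$, by Lemma 3.3. We claim that $\psi$ is induced by an orientation-preserving diffeomorphism $h_i$ of a closed oriented 3-manifold $N_i$ with group $G_i$.

- Suppose $G_i$ is infinite. By (4) and Theorem A, it is the group of a closed orientable aspherical 3-manifold. Every automorphism of such a group is induced by a diffeomorphism [AFW, §2.1]. This diffeomorphism preserves orientation, since $\psi$ acts trivially on $H_3$.
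- Suppose $G_i$ is finite. If $y\in H_1(G_i)$ is fixed by $\psi$, then $y+\eta_* y+\dots+\eta_*^{\ell-1}y$ is fixed by $\theta$, so $y=0$. Thus $\psi_*-1$ is invertible on $H_1(G_i)$, and Lemma 4.1 applies.

After an isotopy, $h_i$ fixes a ball about the basepoint and induces exactly $\psi$.

For each orbit take $\ell$ copies of $N_i$, with their groups identified with $G_i,\eta G_i,\dots,\eta^{\ell-1}G_i$ by the powers of $\eta$. Let $N$ be the connected sum of all these manifolds and $s$ copies of $S^1\times S^2$, formed along disjoint balls in one 3-sphere.

Shift the copies in each orbit cyclically, using $h_i$ at the last step. Extend over the punctured sphere using an isotopy of $S^3$ that permutes the balls. This gives an orientation-preserving diffeomorphism of $N$ inducing $\eta$.

On any such connected sum, the generators of $\mathcal W$ are induced by orientation-preserving diffeomorphisms [Mc]. These are slides of summands, slides of ends of handles, and spins of handles. So $\theta$ is induced by an orientation-preserving diffeomorphism of $N$.

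Construction 4.2 now gives a fibred 2-sphere with group $\pi$ and meridian $t$ in a simply connected closed 4-manifold $\Sigma$ with $\chi(\Sigma)=2$. By Freedman's theorem [FQ], $\Sigma$ is homeomorphic to $S^4$. ∎

## 5. Proof of Theorem C

Kervaire's conditions are necessary [Ke]. For a fibred knot, $\pi'$ is the group of the compact fibre, so it is finitely presentable.

For the converse, fix a weight element $t$ and write $\pi=\nu\rtimes_\theta\langle t\rangle$ with $\nu=\pi'$. By the Wang sequence, $\theta_*-1$ is onto on $H_1(\nu)$ and on $H_2(\nu)$. These groups are finitely generated, so both maps are invertible.

We first realize $\theta$ by a diffeomorphism of a handlebody. This uses the handle form of Tietze moves, as in [AC]; realization of automorphisms by diffeomorphisms is also the subject of [FL]. We then correct the action on $H_2$, which is what produces a knot.

Put $d=n+2\ge5$. A *handlebody* will mean a compact smooth oriented spin $d$-manifold with one 0-handle and with further handles of index 1 and 2 only. With the handles ordered and their cores oriented, it determines a presentation of its fundamental group. Relators are elements of the free group, taken up to conjugacy, and trivial relators are allowed. Every finite presentation arises in this way.

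**Lemma 5.1.** *Two handlebodies with the same presentation are related by an orientation-preserving diffeomorphism that matches their 1-handlebodies, their generators, and the relative homology classes of their 2-handles.*

*Proof.* First identify the 1-handlebodies. Twisting along 1-handles by the generator of $\pi_1SO(d-1)$, we may assume that the spin structures agree. The attaching links are homotopic in a manifold of dimension at least 4, hence isotopic. Each attaching circle has two framings, and the spin structure extends over the handle for exactly one of them. So the identification extends over the 2-handles. ∎

We use two standard operations, neither of which changes the manifold.

- Sliding 2-handles multiplies a relator by any product of conjugates of the other relators and their inverses. It adds the corresponding signed sum to the homology class of the handle.
- A generator $y$ and a relator $y^{-1}w$ may be introduced or cancelled, provided $y$ occurs neither in $w$ nor in another relator. Cancellation again uses that homotopic attaching links are isotopic.

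**Step 1: realizing $\theta$.** Let $\nu=\langle x_1,\dots,x_a\mid r_1,\dots,r_b\rangle$. Let $W_0$ be the handlebody for this presentation with $a+b$ trivial relators added. Choose words $u_i$ and $v_i$ representing $\theta(x_i)$ and $\theta^{-1}(x_i)$.

Introduce generators $y_i$ with relators $y_i^{-1}u_i(x)$. Each of the two families
$$\mathcal R=\{r_j(x),\ y_i^{-1}u_i(x)\},\qquad \mathcal R'=\{r_j(y),\ x_i^{-1}v_i(y)\}$$
has $a+b$ members. Each normally generates the kernel of the map from the free group on $x,y$ to $\nu$ given by $x_i\mapsto x_i$ and $y_i\mapsto\theta(x_i)$.

Slide the trivial relators over $\mathcal R$ to turn them into $\mathcal R'$. Then slide $\mathcal R$ over $\mathcal R'$ to make it trivial. Finally cancel the $x_i$.

This is a handle decomposition of $W_0$ with the original presentation, whose generators now represent the elements $\theta(x_i)$. By Lemma 5.1, an orientation-preserving diffeomorphism $h_0$ of $W_0$ induces $\theta$. Isotope it to be the identity near a boundary disc.

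**Step 2: correcting the action on $H_2$.** Let $L=H_2(W_0)$, a free abelian group, and let $A$ be the automorphism of $L$ induced by $h_0$. Let $S\le L$ be the image of $\pi_2(W_0)$. By Hopf's theorem, $L/S=H_2(\nu)$.

Choose an epimorphism $\gamma_0:\mathbb Z^k\to S$. Since $\theta_*-1$ is onto on $H_2(\nu)$, the map $(A-1,\gamma_0):L\oplus\mathbb Z^k\to L$ is onto. It splits, so there are maps $\beta_0$ and $\delta$ such that
$$\begin{pmatrix}A-1&\gamma_0\\ \beta_0&\delta\end{pmatrix}\quad\text{is an automorphism of }L\oplus\mathbb Z^k. \tag{5.1}$$

Let $W$ be the boundary connected sum of $W_0$ with $2k$ copies of $S^2\times D^{d-2}$. This adds $2k$ new trivial relators, and $H_2(W)=L\oplus\mathbb Z^{2k}$. Extend $h_0$ by the identity.

We claim that each of the following maps is induced by an orientation-preserving diffeomorphism of $W$ that acts trivially on $\pi_1$:

- (i) $(x,y)\mapsto(x+\gamma y,\ y)$, for any $\gamma:\mathbb Z^{2k}\to S$;
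- (ii) $(x,y)\mapsto(x,\ Ry)$, for any $R\in SL_{2k}(\mathbb Z)$;
- (iii) $(x,y)\mapsto(x,\ y+\beta x)$, for any $\beta:L\to\mathbb Z^{2k}$.

By Lemma 5.1, it suffices to realize each change of handle classes by slides that leave the presentation unchanged.

For (i), a spherical class is the signed sum of handles associated to an identity $\prod_l w_lr_{j_l}^{\pm1}w_l^{-1}=1$ in the free group, among the relators of $W_0$ (including its trivial ones). Sliding a new handle according to this identity adds that class and leaves its relator trivial. For (ii), slide the new handles over each other. For (iii), note that $L$ is a direct summand of the handle chain group $C_2(W_0)$, because the quotient embeds in $C_1(W_0)$. Extend $\beta$ to $C_2(W_0)$, and slide the old handles over the new ones accordingly. This proves the claim.

Now take
$$\gamma=(\gamma_0,\ 0),\qquad \beta=\begin{pmatrix}0\\-\beta_0\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\-\delta&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}1&1\\-\delta&1-\delta\end{pmatrix}.$$
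Let $h$ be $h_0$ followed by (i), (ii) and (iii), in that order. It induces the outer class of $\theta$, and acts on $H_2(W)$ by
$$\Phi=\begin{pmatrix}A&\gamma\\ \beta A&\beta\gamma+R\end{pmatrix}.$$
In $\Phi-1$, subtract $\beta$ times the first block row from the second. The result is
$$\begin{pmatrix}A-1&\gamma\\ \beta&R-1\end{pmatrix}=\begin{pmatrix}A-1&\gamma_0&0\\0&0&1\\-\beta_0&-\delta&-\delta\end{pmatrix},$$
which is invertible by (5.1). So $h_*-1$ is invertible on all the reduced homology of $W$.

**Step 3: the knot.** By the Wang sequence, the mapping torus $M(h)$ is a homology circle with group $\pi$. Since $d\ge5$, the boundary $N=\partial W$ is connected and $\pi_1(N)\cong\pi_1(W)$.

Apply Construction 4.2 to $h|_N$, extending the isotopy over a collar. The resulting simply connected manifold $\Sigma$ bounds the manifold $\Delta$ obtained from $M(h)$ by attaching a 2-handle along $B\times S^1$. The attaching circle represents $t$, so $\Delta$ is simply connected and acyclic.

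Thus $\Delta$ is contractible, has simply connected boundary, and has dimension $n+3\ge6$. It is therefore diffeomorphic to a disc [M3, §9]. So $\Sigma$ is the standard $S^{n+2}$, and it contains the required smooth fibred knot. ∎

## 6. Consequences

**Corollary 6.1.** *Let $\pi$ be a 2-knot group with $\pi'$ finitely generated. If $\pi'$ is virtually free, or if $\operatorname{vcd}\pi\le3$, then $\pi$ is the group of a fibred 2-knot.*

*Proof.* In both cases $\pi'$ has no $PD_3$ factor $G$, so Theorem B applies. For the second case, some power of $\theta$ would preserve the conjugacy class of $G$. Then $\pi$ would contain a group $G\rtimes\mathbb Z$, which has cohomological dimension 4. ∎

The next corollary uses the recent preprint [OA], which proves Cannon's conjecture: a hyperbolic group with boundary $S^2$ acts properly and cocompactly by isometries on $\mathbb H^3$. Nothing else in this paper depends on [OA].

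**Corollary 6.2.** *A 2-knot group whose commutator subgroup is word-hyperbolic is the group of a fibred 2-knot.*

*Proof.* A $PD_3$ free factor of $\pi'$ is hyperbolic, so it has boundary $S^2$ [Be]. It is torsion-free, so by [OA] it is the group of a closed hyperbolic 3-manifold. Apply Theorem B. ∎

Finally, we answer the questions about fibred 3-knots in [H1, §§3–4].

**Corollary 6.3.**

1. *The class of groups of fibred $n$-knots is the same for all $n\ge3$. It contains every 2-knot group with finitely presentable commutator subgroup.*
2. *Every positive integer other than 2 is the cohomological dimension of a fibred 3-knot group with perfect commutator subgroup.*
3. *There is a fibred 3-knot whose group contains every finitely presentable group.*

*Proof.* Part (1) is immediate from Theorem C. Part (2) follows from (1) and the fibred 4-knots constructed in [H1, §4].

For (3), let $\Gamma$ be a 3-knot group containing every finitely presentable group [GGS, Corollary 3.4], and let $t$ be a meridian. The aspherical homology sphere $\Sigma(2,3,7)$ is obtained by Dehn surgery on a trefoil. So its group $B$ has a weight element $b$, which has infinite order.

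The amalgam $Q=\Gamma*_{t=b}B$ is finitely presentable and normally generated by $b$. By Mayer–Vietoris, $H_1(Q)=H_2(Q)=0$. Let $z$ generate $\mathbb Z$. Killing $(b,z)$ in $Q\times\mathbb Z$ gives a quotient of $Q$ in which $b$ is central. This quotient is cyclic and perfect, hence trivial. So $Q\times\mathbb Z$ satisfies the conditions of Theorem C, and it contains $\Gamma$. ∎
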